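\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptionP}{Assumption P}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of posterior contraction for Gaussian mixtures\\ with a growing number of components}
\author{Claude}
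\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Bayesian estimation of a Gaussian location mixture whose number of components $k^\star$ is unknown and may increase with the sample size. Ohn and Lin proved that, for suitable priors, the posterior of the mixing distribution contracts in Wasserstein distance at the rate $(k^\star)^{3/2}(\log^2n/n)^{1/(4k^\star-2)}$. We give a short, self-contained proof of this theorem. It rests on an elementary inequality showing that $2k-1$ values of the distribution function of a $k$-component mixture control its mixing distribution. The tests we need are then binomial counts, and no moment estimators, moment comparison theorems or Kullback--Leibler neighborhoods are used. The same proof lowers the factor $(k^\star)^{3/2}$ to $(k^\star)^{1/2}$.
\end{abstract}

\section{Introduction}

Finite mixtures describe a population made up of several homogeneous groups, and they underlie many methods of clustering and density estimation; see \cite{handbook} for a survey. This paper concerns the recovery of the mixing distribution of a Gaussian location mixture when the number of groups is unknown and can grow with the sample size $n$. Ohn and Lin \cite{OL} showed that a Bayesian procedure solves this problem at a nearly optimal rate. Our purpose is to prove their theorem by a short and elementary argument.

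We begin with the earlier work. The study of rates for the mixing distribution goes back to Chen \cite{Chen}. Posterior contraction in Wasserstein distance around a fixed true mixture was obtained by Nguyen \cite{Nguyen}, Scricciolo \cite{Scr} and Guha, Ho and Nguyen \cite{GHN}. Heinrich and Kahn \cite{HK} found that the minimax rate over $k$-component mixtures is $n^{-1/(4k-2)}$. Their key step bounds the Wasserstein distance between mixing distributions by a power of the Kolmogorov distance between the mixtures. This bound and its later extensions \cite{WMN,Le} treat $k$ as fixed. For the Gaussian kernel, Wu and Yang \cite{WY} tracked the dependence on $k$ by working with moments, and reached the rate $k^{3/2}n^{-1/(4k-2)}$ for known $k$.

The main theorem of Ohn and Lin \cite[Theorem 2.2]{OL} gives the posterior contraction rate
\begin{equation}\label{eq:OL}
\bar\epsilon_{n,k^\star}:=(k^\star)^{3/2}\Big(\frac{\log^2n}{n}\Big)^{\frac1{4k^\star-2}},
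\end{equation}
uniformly over true mixtures with an unknown number $k^\star=O(\log n/\log\log n)$ of components. To our knowledge, theirs is the only proof that allows $k^\star$ to grow. It estimates moments by Hermite polynomials, using a variance bound from \cite{WY}. These statistics are unbounded, so it splits the sample and takes medians to obtain exponential tests. It then returns to the Wasserstein distance through the moment comparison theorem of \cite{WY}. The denominator of the posterior is handled by Kullback--Leibler estimates from \cite{GGV,Scr}.

Our proof uses none of these ingredients. Its main points are as follows.
\begin{enumerate}
\item We bound the Wasserstein distance directly by $2k-1$ values of the mixture distribution functions, with explicit dependence on $k$ (Lemma~\ref{lem:comp}). The idea is that the normal density times a polynomial in $\e^{x/\sqrt k}$ is a linear combination of translates of the normal density, while its sign changes can be placed wherever we like. Hoeffding's inequality for binomial counts then supplies the tests.
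\item We control the denominator of the posterior by a pointwise lower bound on the likelihood ratio (Lemma~\ref{lem:post}).
\item Together the two lemmas give a rate that is smaller than \eqref{eq:OL} by a factor of at least $k^\star$, and the expected posterior mass outside the corresponding ball is $O(1/n)$ (Theorem~\ref{thm:main}).
\end{enumerate}

Several ideas are borrowed. Integrating the difference of two distribution functions against a polynomial of the same sign is a device from the moment comparison of Wu and Yang \cite{WY}. It goes back to \cite{KMV,MV} and was recently used in \cite{YL}. Our lower bound for that integral is a standard estimate of a logarithmic potential, in the spirit of Cartan's lemma on small values of polynomials. The combination of prior mass and tests is due to Schwartz \cite{Schwartz} and Ghosal, Ghosh and van der Vaart \cite{GGV}. For fixed $k^\star$, the route to posterior contraction through distribution functions appears in \cite{Scr} and in \cite[Appendix B]{OL}. There Ohn and Lin observe that it would extend to growing $k^\star$ given a version of the Heinrich--Kahn inequality that is uniform in the number of components. What we believe to be new is Lemma~\ref{lem:comp}, which provides the required bound for the Gaussian kernel in half a page.

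Section~\ref{sec:main} describes the model and the prior and states the results. Appendix~\ref{sec:proof} contains the complete proofs. We do not treat the further results of \cite{OL} on adaptive rates, mixtures of arbitrary order, other kernels or Dirichlet process priors.

\section{Main results}\label{sec:main}

\subsection{Notations}

We write $\Phi$ for the standard normal distribution, $\phi$ for its density and $\Delta_k$ for the probability simplex in $\R^k$. A distribution $G$ on $\R$ has distribution function $F_G$. For each integer $k\ge1$ we use the pseudometric
\[
\rho_k(G,G'):=\max_{j=0,1,\dots,2k-2}\big|F_G(j/\sqrt k)-F_{G'}(j/\sqrt k)\big|.
\]
A \emph{constant} may depend on the number $L$ and on the constants of Assumption~P below, but not on $n$, on the number of components or on the true mixture. The relation $x\lesssim y$ means that $x\le Cy$ for a constant $C$.

\subsection{Gaussian location mixtures}

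Fix $L>0$. Let $\cM_k$ be the set of distributions $\nu=\sum_{j=1}^kw_j\delta_{\theta_j}$ with $w\in\Delta_k$ and $\theta\in[-L,L]^k$. Put $\cM_0:=\emptyset$ and $\cM:=\bigcup_k\cM_k$. The mixture $\nu*\Phi$ has density
\[
p_\nu(x):=\sum_{j=1}^kw_j\phi(x-\theta_j).
\]
We write $\P_\nu$ and $\E_\nu$ for probability and expectation when $X_{1:n}=(X_1,\dots,X_n)$ is an i.i.d.\ sample from $\nu*\Phi$. The true mixing distribution is $\nu^\star\in\cM_{k^\star}$, and both $\nu^\star$ and $k^\star$ may change with $n$.

The loss is the Wasserstein distance $\sW_1(\nu,\nu')$, the least value of $\E|\vartheta-\vartheta'|$ over couplings of $\vartheta\sim\nu$ and $\vartheta'\sim\nu'$. On the line it is given by the classical formula \cite{Val}
\begin{equation}\label{eq:W}
\sW_1(\nu,\nu')=\int|F_\nu(x)-F_{\nu'}(x)|\,\dd x.
\end{equation}

\subsection{Prior distribution}

Let $\bar k_n$ be a known upper bound for $k^\star$. The prior $\Pi$, which depends on $n$, draws a number of components $k$ and then, independently given $k$, the weights $w\in\Delta_k$ and the atoms $\theta\in[-L,L]^k$. We work under the assumption of Ohn and Lin.

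\begin{assumptionP}
There are positive numbers $c_1,\dots,c_7,\eta_0$ and a sufficiently large number $A$ for which the following hold for all $n\ge2$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For all $j\ge1$, $\Pi(k=j+1)\le c_1n^{-A\bar k_n}\,\Pi(k=j)$. For $1\le j\le\bar k_n$, $\Pi(k=j)\ge c_2n^{-c_3j\bar k_n}$.
\item\label{P2} For all $k$, $w^0\in\Delta_k$ and $0<\eta<1/k$, $\ \Pi(\|w-w^0\|_1\le\eta\mid k)\ge c_4\eta^{c_5k}$.
\item\label{P3} For all $k$, $\theta^0\in[-L,L]^k$ and $0<\eta<\eta_0$, $\ \Pi(\|\theta-\theta^0\|_\infty\le\eta\mid k)\ge c_6\eta^{c_7k}$.
\end{enumerate}
\end{assumptionP}

As in the proofs of \cite{OL}, the same $c_4,\dots,c_7$ serve for all $k$, $w^0$ and $\theta^0$. We ask for \ref{P3} only at small $\eta$. The requirement on $A$ can be made explicit: we use only
\begin{equation}\label{eq:b}
A\ge b+1,\qquad\text{where } b:=2c_5+c_7+1.
\end{equation}

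\begin{example}
Let $\Pi(k=j)=(1-q)q^{j-1}$ with $q=n^{-A\bar k_n}$, and let $w$ and $\theta$ be uniform given $k$. The probabilities in \ref{P2} and \ref{P3} are at least $(\eta/2)^{k-1}$ and, for $\eta\le2L$, at least $(\eta/(2L))^k$. Hence Assumption~P holds with $c_5=c_7=2$ and any $A\ge8$. More examples are given in \cite[Section 2.3]{OL}.
\end{example}

\subsection{Posterior concentration}

In terms of the likelihood ratio $R_\nu:=\prod_{i=1}^np_\nu(X_i)/p_{\nu^\star}(X_i)$, the posterior probability of a measurable set $\cU\subset\cM$ is
\begin{equation}\label{eq:post}
\Pi(\cU\mid X_{1:n})=\frac{\int_{\cU}R_\nu\,\Pi(\dd\nu)}{\int R_\nu\,\Pi(\dd\nu)}.
\end{equation}
The first result, a quantitative form of \cite[Theorem 2.1]{OL}, says that mixtures with too many components receive little posterior mass.

\begin{theorem}\label{thm:k}
Suppose that $k^\star\le\bar k_n\le n$ and that $\Pi$ satisfies Assumption~P. Then
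\[
\sup_{\nu^\star\in\cM_{k^\star}}\E_{\nu^\star}\big[\Pi(\nu\notin\cM_{k^\star}\mid X_{1:n})\big]\lesssim\frac1n.
\]
\end{theorem}

The second result is the contraction theorem.

\begin{theorem}\label{thm:main}
In the setting of Theorem~\ref{thm:k}, there is a constant $M$ such that
\[
\sup_{\nu^\star\in\cM_{k^\star}}\E_{\nu^\star}\big[\Pi\big(\sW_1(\nu,\nu^\star)\ge M\epsilon_{n,k^\star}\mid X_{1:n}\big)\big]\lesssim\frac1n,
\]
where
\[
\epsilon_{n,k^\star}:=\sqrt{k^\star}\,\Big(\frac{\bar k_n\log n}{n}\Big)^{\frac1{4k^\star-2}}.
\]
\end{theorem}

Ohn and Lin assume $\bar k_n=O(\log n/\log\log n)$. For large $n$ we then have $\bar k_n\le\log n$, so that $\epsilon_{n,k^\star}\le\bar\epsilon_{n,k^\star}/k^\star$. Thus Theorem~\ref{thm:main} contains \cite[Theorem 2.2]{OL}, where the constant $M$ likewise depends on $L$ and on the prior. For fixed $k^\star$ the rate is minimax up to a logarithmic factor \cite{HK,WY}. We do not claim that the factor $\sqrt{k^\star}$ is the best possible.

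The improved rate also weakens the separation that \cite[Theorem 2.6]{OL} requires for recovering the number of components.

\begin{corollary}\label{cor:k}
In the setting of Theorem~\ref{thm:main}, suppose that $\nu^\star$ has $k^\star$ atoms at mutual distances at least $\gamma$, each of weight at least $\omega$, where $\gamma,\omega>0$ and $\gamma\omega\ge2M\epsilon_{n,k^\star}$. Then
\[
1-\E_{\nu^\star}\big[\Pi(\nu\in\cM_{k^\star}\setminus\cM_{k^\star-1}\mid X_{1:n})\big]\lesssim\frac1n.
\]
\end{corollary}

\appendix

\section{Proofs}\label{sec:proof}

Apart from \eqref{eq:W} and the inequalities of Jensen and Markov, the only result we quote is Hoeffding's inequality \cite{Hoef}: if $N$ is binomial with parameters $(n,p)$, then
\begin{equation}\label{eq:hoef}
\P(|N/n-p|\ge\zeta)\le2\e^{-2n\zeta^2}\qquad\text{for all }\zeta>0.
\end{equation}
The results are trivial for $n$ below any given constant, so we assume $n>\max\{2,2c_1,1/\eta_0\}$. We fix $k^\star\le\bar k_n\le n$ and $\nu^\star=\sum_{j=1}^{k^\star}w_j^\star\delta_{\theta_j^\star}$. Zero weights and repeated atoms are allowed.

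\subsection{Proof of Theorem~\ref{thm:k}}

The following bound serves for both theorems. Recall the constant $b$ from \eqref{eq:b}.

\begin{lemma}\label{lem:post}
Under Assumption~P, for all measurable $\cU\subset\cM$ and $\cA\subset\R^n$,
\[
\E_{\nu^\star}\big[\Pi(\cU\mid X_{1:n})\big]\lesssim\frac1n+\P_{\nu^\star}(\cA^c)+\frac{n^{bk^\star}}{\Pi(k=k^\star)}\int_{\cU}\P_\nu(\cA)\,\Pi(\dd\nu).
\]
\end{lemma}

\begin{proof}
Let $\cB$ be the prior event that $k=k^\star$ and that, for every $j$,
\[
w_j\ge(1-1/n)w_j^\star\qquad\text{and}\qquad|\theta_j-\theta_j^\star|\le1/n.
\]
The condition on $w$ holds on the $\ell_1$ ball of radius $\eta=1/(nk^\star)\ge n^{-2}$ around the point $w^0\in\Delta_{k^\star}$ with $w_j^0=(1-1/n)w_j^\star+\eta$. So \ref{P2} and \ref{P3} give
\[
\Pi(\cB)\ge c_4c_6\,n^{-(2c_5+c_7)k^\star}\,\Pi(k=k^\star).
\]
On $\cB$ we have, for all $x$ and $j$,
\[
\log\frac{\phi(x-\theta_j)}{\phi(x-\theta_j^\star)}=(\theta_j-\theta_j^\star)\Big(x-\frac{\theta_j+\theta_j^\star}2\Big)\ge-\frac{|x|+L}{n}.
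\]
Comparing the mixtures term by term gives $p_\nu(x)\ge(1-1/n)\,\e^{-(|x|+L)/n}p_{\nu^\star}(x)$. Since $(1-1/n)^n\ge1/4$, it follows that
\[
R_\nu\ge\tfrac14\e^{-L-S}\quad\text{on }\cB,\qquad\text{where } S:=\frac1n\sum_{i=1}^n|X_i|.
\]
By convexity, $\E_{\nu^\star}\e^S\le\E_{\nu^\star}\e^{|X_1|}\le2\e^{L+1/2}$. By Markov's inequality, the event $\Omega:=\{4\e^{L+S}\le n\}$ satisfies $\P_{\nu^\star}(\Omega^c)\lesssim1/n$. On $\Omega$ the denominator in \eqref{eq:post} is at least $\Pi(\cB)/n$. Therefore
\[
\Pi(\cU\mid X_{1:n})\le\ind_{\Omega^c}+\ind_{\cA^c}+\frac{n^{bk^\star}}{c_4c_6\,\Pi(k=k^\star)}\int_{\cU}\ind_{\cA}R_\nu\,\Pi(\dd\nu).
\]
Take expectations and use $\E_{\nu^\star}[\ind_{\cA}R_\nu]=\P_\nu(\cA)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Apply Lemma~\ref{lem:post} with $\cU=\cM\setminus\cM_{k^\star}$ and $\cA=\R^n$. The ratio $c_1n^{-A\bar k_n}$ in \ref{P1} is at most $1/2$, so summing a geometric series gives
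\[
\Pi(\cU)\le\Pi(k>k^\star)\le2c_1n^{-A\bar k_n}\,\Pi(k=k^\star).
\]
By \eqref{eq:b}, the last term in the lemma is at most $2c_1n^{bk^\star-A\bar k_n}\le2c_1/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Comparison of distribution functions}

\begin{lemma}\label{lem:comp}
Let $C_L:=4\e^{2L+2}/\phi(L)$. For all $k\ge1$ and $\nu,\nu'\in\cM_k$,
\[
\sW_1(\nu,\nu')\le C_L\sqrt k\;\rho_k(\nu*\Phi,\nu'*\Phi)^{\frac1{2k-1}}.
\]
\end{lemma}

\begin{proof}
Put $D:=F_\nu-F_{\nu'}$, $\rho:=\rho_k(\nu*\Phi,\nu'*\Phi)$ and $a:=1/\sqrt k$. We may assume that $W:=\sW_1(\nu,\nu')=\int|D|$ is positive. The function $D$ satisfies $|D|\le1$. It is constant on each of the at most $2k-1$ intervals between consecutive atoms of $\nu+\nu'$, and it vanishes outside them. Hence there are points $z_1,\dots,z_m\in[-L,L]$, with $0\le m\le2k-2$, such that $D(x)\prod_l(x-z_l)$ does not change sign. Define
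\[
g(x):=\phi(x)\prod_{l=1}^m(\e^{ax}-\e^{az_l}).
\]
Then $gD$ does not change sign either, so $\int|gD|=|\int gD|$. We bound this number from both sides.

\emph{Upper bound.} Expand the product as $\sum_{j=0}^mq_j\e^{jax}$, where $\sum_j|q_j|\le(2\e^L)^m$. Since $\phi(x)\e^{tx}=\e^{t^2/2}\phi(t-x)$ and $F_{\nu*\Phi}(t)=\int\phi(t-x)F_\nu(x)\,\dd x$,
\begin{equation}\label{eq:up}
\Big|\int gD\Big|=\Big|\sum_{j=0}^mq_j\,\e^{j^2/(2k)}\big\{F_{\nu*\Phi}(ja)-F_{\nu'*\Phi}(ja)\big\}\Big|\le(2\e^{L+1})^m\rho.
\end{equation}
The last step uses $j^2/(2k)\le m$.

\emph{Lower bound.} Let $Y$ be a random variable with density $|D|/W$. This density is at most $1/W$, so $\P(|Y-z|\le u)\le2u/W$ for all $z$ and $u>0$. Thus $|Y-z|$ is stochastically larger than a uniform variable on $[0,W/2]$, which gives $\E\log|Y-z|\ge\log(W/(2\e))$. On $[-L,L]$ we have $\phi(x)\ge\phi(L)$ and $|\e^{ax}-\e^{az_l}|\ge a\e^{-L}|x-z_l|$. By Jensen's inequality,
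\begin{equation}\label{eq:low}
\int|gD|=W\,\E|g(Y)|\ge W\exp\big(\E\log|g(Y)|\big)\ge W\phi(L)\Big(\frac{a\e^{-L}W}{2\e}\Big)^m.
\end{equation}

Combining \eqref{eq:up} and \eqref{eq:low}, we get
\[
\rho\ge W\phi(L)\Big(\frac{W}{4\e^{2L+2}\sqrt k}\Big)^m\ge\Big(\frac{W}{C_L\sqrt k}\Big)^{m+1}\ge\Big(\frac{W}{C_L\sqrt k}\Big)^{2k-1},
\]
where the last step holds because $W\le2L\le C_L$ and $m+1\le2k-1$.
\end{proof}

\subsubsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_n$ be the empirical distribution of $X_{1:n}$. Put $B:=b+c_3+2$ and define $\zeta>0$ by $2n\zeta^2=Bk^\star\bar k_n\log n$. Under $\P_\nu$, the count $nF_{G_n}(t)$ is binomial with parameters $(n,F_{\nu*\Phi}(t))$. By \eqref{eq:hoef} and a union bound over $2k^\star-1\le2n$ points, every $\nu\in\cM$ satisfies
\begin{equation}\label{eq:test}
\P_\nu\big(\rho_{k^\star}(G_n,\nu*\Phi)\ge\zeta\big)\le\alpha:=4n^{1-Bk^\star\bar k_n}.
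\end{equation}
Set
\[
\cA:=\{\rho_{k^\star}(G_n,\nu^\star*\Phi)<\zeta\},\qquad
\cU:=\{\nu\in\cM:\rho_{k^\star}(\nu*\Phi,\nu^\star*\Phi)\ge2\zeta\}.
\]
By \eqref{eq:test}, $\P_{\nu^\star}(\cA^c)\le\alpha$. By \eqref{eq:test} and the triangle inequality, $\P_\nu(\cA)\le\alpha$ for all $\nu\in\cU$. Lemma~\ref{lem:post} and the lower bound in \ref{P1} now give
\[
\E_{\nu^\star}\big[\Pi(\cU\mid X_{1:n})\big]\lesssim\frac1n+n^{(b+c_3)k^\star\bar k_n}\alpha=\frac1n+4n^{1-2k^\star\bar k_n}\le\frac5n.
\]
Together with Theorem~\ref{thm:k}, this shows that the expected posterior mass outside $\cM_{k^\star}\setminus\cU$ is $\lesssim1/n$. For $\nu\in\cM_{k^\star}\setminus\cU$, Lemma~\ref{lem:comp} gives
\[
\sW_1(\nu,\nu^\star)<C_L\sqrt{k^\star}\,(2\zeta)^{\frac1{2k^\star-1}}=C_L(2Bk^\star)^{\frac1{4k^\star-2}}\,\epsilon_{n,k^\star}\le C_L\sqrt{2B}\,\epsilon_{n,k^\star},
\]
since $k^\star\le(2B)^{2k^\star-2}$. The theorem follows with $M=C_L\sqrt{2B}$.
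\end{proof}

\subsection{Proof of Corollary~\ref{cor:k}}

\begin{proof}
We argue as in \cite{OL}. The $k^\star$ open intervals of radius $\gamma/2$ around the atoms of $\nu^\star$ are disjoint, so any $\nu\in\cM_{k^\star-1}$ gives no mass to one of them. Every coupling must then move mass at least $\omega$ over a distance at least $\gamma/2$. Hence $\sW_1(\nu,\nu^\star)\ge\gamma\omega/2\ge M\epsilon_{n,k^\star}$, and Theorems~\ref{thm:k} and~\ref{thm:main} give the claim.
\end{proof}

\end{document}
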